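\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{nthm}{Theorem}
\newtheorem*{nprop}{Proposition}
\newtheorem*{nlem}{Lemma}
\newtheorem*{ncor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\spoint}{\medskip\par\noindent\refstepcounter{subsection}{\bf\thesubsection.} }
\newcommand{\tpoint}[1]{\spoint{\em #1.} }
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathbf T}
\newcommand{\ve}{\mathbf v}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\dd}{\mathbf d}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{On Iwahori-Whittaker Functions for Arbitrary Cuspidal Support}
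\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach Iwahori-Whittaker functions to every Bernstein block of every finite central cover of a reductive group over a non-archimedean local field. We show that Demazure-Lusztig operators produce them from the Whittaker function of the cuspidal datum, and we deduce a Casselman-Shalika formula for each block. The residue characteristic, the degree of the cover and the depth are unrestricted. For quasi-split linear groups in characteristic zero, the formula reduces to a Weyl character.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\spoint Let $G$ be a finite central cover of a connected reductive group over a non-archimedean local field. Patnaik and Pusk\'as \cite{PP} treated the unramified principal series of the $n$-fold cover of a split, simply connected group, assuming that the residue field has $q\equiv1 \bmod 2n$ elements. They cut the spherical Whittaker function into pieces indexed by the Weyl group and computed each piece by a Demazure-Lusztig operator. Here we extend their theorem to every $G$ and every Bernstein block.

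We start from a parabolic subgroup $P=MN$, a cuspidal datum $\sigma$ on $M$, and any compact open subgroup of the opposite unipotent radical. To these we attach a finite reflection group $W$ and distinguished vectors $\ve_w(\xi)$ in the induced representation, for $w\in W$ and $\xi$ in the space of $\sigma$. By our main result (Theorem \ref{main}), their Whittaker functions obey the Demazure-Lusztig recursion on all of $G$. On $M$ they vanish off a dominant cone, and on that cone
\[ \W_w(m,\xi)=\delta_P(m)^{1/2}\,\T_w(e^m\xi). \]
Here $e^m\xi$, the Whittaker function of $\xi$, replaces the monomial $e^{\lambda^\vee}$ of \cite{PP}. Summing over $W$ gives a Casselman-Shalika formula (Corollary \ref{cs}). For quasi-split linear groups in characteristic zero we evaluate it as a Weyl character, in every generic block (Theorem \ref{weyl}).

\spoint In the literature known to us, the recursion is confined to principal series. Several features of that case are lost when $P$ is not minimal. The subgroup $M^1$ generated by the compact subgroups of $M$ is no longer compact, and $\sigma$ is infinite dimensional. There are no Iwahori-fixed vectors, so the pieces cannot be defined by Iwahori double cosets. Moreover, the analogue of the group algebra of the coweight lattice can be noncommutative, and the Weyl group acts on $\sigma$ only projectively. Finding the right vectors is therefore part of the problem.

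\spoint We use no types and no construction of cuspidal representations. Iwahori-fixed vectors are replaced by canonical lifts from the Jacquet module, in the sense of Casselman \cite{Ca}. Among these, $\ve_w$ is singled out by the behaviour at infinity of its Gindikin-Karpelevich integrals. This condition is modelled on the stable envelopes of Maulik and Okounkov, which Su, Zhao and Zhong \cite{SZZ} matched with the standard Iwahori basis. The operators come from the polar parts of the rank one intertwining integrals. Positivity of the residues selects preferred lifts of the reflections, and these lifts satisfy the Coxeter relations.

\tpoint{Relation to previous work} The link between Iwahori-Whittaker functions and Demazure-Lusztig operators is due to Brubaker, Bump and Licata \cite{BBL}. The metaplectic operators were introduced in \cite{CGP}, and the unramified metaplectic Casselman-Shalika formula is in \cite{CO,Mc}. The theorem of \cite{PP} was extended to Kac-Moody groups in \cite{PP2}, and to all arguments on tame covers of split reductive groups in \cite{BBBG}. Unramified quasi-split linear groups are treated in \cite{FFG}.

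A parallel line of work describes the Gelfand-Graev representation as a Hecke module. This is done in \cite{GGK} at pro-$p$ Iwahori level for tame covers, in \cite{ChS} for all blocks of $\mathrm{GL}_r$, and in \cite{OS} for generic blocks of quasi-split linear groups. Our Lemma \ref{mono} is a counterpart of the sign modules found there.

The operators $T_a$ of \S\ref{ops} follow Heiermann \cite{He1} and Solleveld \cite{So}; see \cite{HW} for covers of classical groups. Those constructions rely on multiplicity one for restriction to $M^1$. This can fail in our setting, so we give complete proofs.

\tpoint{On our assumptions} Outside the appendix there are no conditions on the field, the cover, the group or the cuspidal datum. The results do have limits. The Weyl group action inside the operators is given by an integral, \eqref{gauss}, which generalizes the Gauss sums of \cite{PP}. We do not evaluate it when the cuspidal datum has several Whittaker functionals, and we do not compute the numerical parameters of a block. We evaluate the initial term of the recursion only on $M$. Kac-Moody groups are not considered.

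\section{Basic Notations on Covering Groups}

\spoint Let $F$ be a non-archimedean local field and $\mathbf G$ a connected reductive $F$-group. Let $G$ be a topological central extension of $\mathbf G(F)$ by a finite cyclic group, possibly trivial. (Any finite central extension reduces to this case once a character of its kernel is fixed.) Parabolic and Levi subgroups of $G$ are inverse images, unipotent radicals lift canonically, and the geometric lemma of Bernstein and Zelevinsky holds; see \cite[\S2]{Li}.

Fix a minimal parabolic subgroup with a Levi factor, and let $U^-$ be the opposite unipotent radical. Fix a smooth character $\psi$ of $U^-$ that is nontrivial on each negative simple root subgroup. Let $P=MN$ be a standard parabolic subgroup, with opposite $P^-=MN^-$. For a Levi subgroup $L$, write $L^1$ for the common kernel of its unramified characters. Put $\Lambda=M/M^1$ and $\mathfrak a=\Lambda\otimes\mathbb R$. The centre of $M$ has image of finite index in $\Lambda$ \cite[Prop. 2.1.1]{Li}.

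Let $\Phi$ be the set of indivisible roots of the split centre of $M$. Each $a\in\Phi$ gives a root group $N_a$ and a Levi subgroup $M_a=\langle M,N_a,N_{-a}\rangle$. The letter $Q$ denotes a parabolic subgroup with Levi factor $M$, and $\Phi(Q)$ is the set of roots in its unipotent radical $N_Q$. Choose a Haar measure on each $N_a$ and use product measures. For $n\in N_G(M)$, let $\delta_a(n)$ be the factor by which conjugation $N_a\to N_{na}$ multiplies volumes. Put $\delta_Q(n)=\prod_{a\in\Phi(Q)}\delta_a(n)$.

\spoint A \emph{cuspidal datum} is an irreducible constituent $(\sigma,V)$ of the restriction to $M^1$ of an irreducible cuspidal representation of $M$. It has compactly supported coefficients, so it is unitary and projective. Using compact induction, set
\[ \Sigma=\ind_{M^1}^M\sigma,\qquad \Pi_Q=\ind_{M^1N_Q}^G\sigma,\qquad \Pi=\Pi_P. \]
The map $\res:\Pi_Q\to\Sigma$, $f\mapsto\delta_Q^{-1/2}f|_M$, identifies $\Pi_Q$ with the normalized parabolic induction of $\Sigma$. Every irreducible smooth representation of $G$ is a quotient of some $\Pi$. For $\xi\in V$, let $[\xi]\in\Sigma$ be the function supported on $M^1$ with value $\xi$ at $1$.

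\spoint Consider pairs $(n,u)$, where $n\in N_G(M)$ and $u$ is a unitary operator on $V$ with $u\sigma(m)u^{-1}=\sigma(nmn^{-1})$ for $m\in M^1$. Let $E$ be the group of such pairs modulo the pairs $(m,\sigma(m))$. Its centre contains the scalars $S^1$. Let $E_0$ be the subgroup where $n\in M$. Then $E/E_0$ is finite and $E_0/S^1$ has finite index in $\Lambda$. An element $x=(n,u)$ defines a $G$-map
\[ x:\Pi_Q\to\Pi_{xQ},\qquad (xf)(g)=\delta_Q(n)^{1/2}\,u\,f(n^{-1}g), \]
compatibly with products. The same formula without $\delta_Q$ makes $E_0$ act on $\Sigma$, and $\res$ commutes with $E_0$.

Let $A$ be the group algebra of $E_0$ with $S^1$ identified with scalars. It is a twisted group algebra of a lattice, hence a domain. It is finite over its centre $Z$, a Laurent polynomial ring. The $A$-module $\Sigma$ is free. By Schur's lemma, every $M^1$-map $V\to\Sigma$ is $\xi\mapsto y[\xi]$ for a unique $y\in A$.

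Let $K$ be the fraction field of $Z$. A subscript $K$ denotes localization, so $A_K$ is a division algebra and $\Pi_Q\subset\Pi_{Q,K}$. Write ${}^xy=xyx^{-1}$ for $x\in E$ and $y\in A_K$. A map $\Pi_{Q,K}\to\Pi_{Q',K}$ is \emph{regular} if it sends $\Pi_Q$ into $\Pi_{Q'}$. Applying $\res$ shows that an element of $A_K$ is regular only if it lies in $A$.

\section{Recollections on Intertwining Operators}

\spoint For $f\in\Pi_Q$ put
\[ (J_{Q'|Q}f)(g)=\int_{N_{Q'}\cap N_Q^-}f(ng)\,dn. \]
The integrand has compact support. For $a\in\Phi$, let $E_a\subset E$ be the subgroup where $n\in M_a^1$. The group $(E_a\cap E_0)/S^1$ is infinite cyclic and lies along the coroot of $a$. Let $\theta$ lift its generator with $\delta_a(\theta)<1$. We quote the following facts.

\begin{itemize}
\item[(J1)] There is a nonzero $z\in Z$ with $zJ_{Q'|Q}\Pi_Q\subset\Pi_{Q'}$. Thus $J_{Q'|Q}$ defines an $A$-linear $G$-map $\Pi_{Q,K}\to\Pi_{Q',K}$.
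\item[(J2)] There are $j_a=j_{-a}\in K$ such that $J_{Q''|Q'}J_{Q'|Q}=(\prod j_a)J_{Q''|Q}$. The product is over those $a\in\Phi(Q')$ lying in neither $\Phi(Q)$ nor $\Phi(Q'')$.
\item[(J3)] For some $c>0$, $\epsilon_\pm\in(0,1]$, $k\ge1$ and $X\in S^1\theta^k$,
\[ j_a=c\prod_{\pm}\frac{(1\pm\epsilon_\pm X)(1\pm\epsilon_\pm X^{-1})}{(1\pm X)(1\pm X^{-1})}. \]
\end{itemize}

These are usually stated for the family of irreducible quotients of $\Sigma$, which is parametrized by $\operatorname{Spec}Z$. For (J1) and (J2) see \cite[\S IV]{Wa} and \cite[\S2.4]{Li}. Fact (J3) is Silberger's formula \cite{Si}, extended to covers in \cite{FS} and \cite[Cor. 1.4]{He2}; see also \cite[\S3]{HW}.

\spoint By (J3), $j_a$ is a rational function of $\theta$. It is nonnegative for $|\theta|=1$ and has the same positive limit at $0$ and $\infty$. \emph{We rescale the measures on the $N_a$ so that this limit is $1$.} Then
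\begin{equation}\label{equiv} xJ_{Q|Q'}x^{-1}=J_{xQ|xQ'},\qquad {}^xj_a=j_{xa}\qquad(x\in E). \end{equation}
Indeed, by (J2) we may assume that $Q,Q'$ are adjacent along $a$. A change of variables gives $J_{xQ|xQ'}\,x=c\,xJ_{Q|Q'}$ with $c=(\delta_a(n)\delta_{-a}(n))^{1/2}$. The same constant appears with $Q,Q'$ exchanged. Hence $j_{xa}=c^2\,{}^xj_a$, and comparing limits gives $c=1$.

\section{Demazure-Lusztig Operators}

\spoint\label{polar} We first find the polar part of a rank one operator. Let $Q,Q'$ be adjacent, with $\Phi(Q)\setminus\Phi(Q')=\{a\}$.

\begin{nlem}
If $j_a=1$, then $J_{Q|Q'}$ is regular. If $j_a\neq1$, there are
\begin{itemize}
\item an element $X_a\in E_a\cap E_0$ with $\delta_a(X_a)<1$,
\item a coset $S_a\subset E_a\setminus E_0$ of $X_a^{\Z}$, consisting of involutions,
\item a function $\kappa:S_a\to\mathbb R_{>0}$ with $\kappa(X_a^2s)=\kappa(s)$,
\end{itemize}
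such that for each $s\in S_a$, with $\beta=\dfrac{\kappa(s)+\kappa(X_as)X_a}{1-X_a^2}$,
\begin{equation}\label{pol} J_{Q|Q'}-\beta s\ \text{ is regular},\qquad j_a=1+\beta\,{}^s\beta. \end{equation}
These data are unique and do not depend on $Q$. For $x\in E$ we have ${}^xX_a=X_{xa}$, $xS_ax^{-1}=S_{xa}$ and $\kappa(xsx^{-1})=\kappa(s)$. In particular $X_a\in Z$, $X_{-a}=X_a^{-1}$ and $S_{-a}=S_a$.
\end{nlem}

\begin{proof}
\emph{Step 1.} Put $L=M_a^1$, $M'=M\cap L$ and $\pi_\pm=\ind_{M^1N_{\pm a}}^L\sigma$. By induction in stages, $\Pi_Q$ and $\Pi_{Q'}$ are induced from $\pi_+$ and $\pi_-$. The operator $J=J_{Q|Q'}$ and the elements of $E_a$ are induced from the operators given by the same formulas on $\pi_-$.

Apply the geometric lemma for $M_a$ to functions supported on $L$. Since $\sigma$ is cuspidal, the normalized Jacquet module sits in an exact sequence of $M'$-modules
\[ 0\to\ind_{M^1}^{M'}\sigma\to(\pi_-)_{N_a}\to\Sigma'\to0. \]
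The submodule comes from the functions supported on the open cell, through $f\mapsto\res Jf$. The quotient $\Sigma'$ consists of the restrictions of functions to the set $N_L(M)\setminus M'$, which may be empty. So $\Sigma'$ is zero or compactly induced from a conjugate of $\sigma$. It is therefore projective, and the sequence splits.

By Frobenius reciprocity, a retraction gives an $L$-map $D:\pi_-\to\pi_+$ with $(Df)(1)=(Jf)(1)$ for $f$ supported on the open cell. Then $f\mapsto(Jf-Df)(1)$ factors through an $M^1$-map $\Sigma'\to V$. Decompose $\Sigma'$ along the cosets of $M^1$ and apply Schur's lemma. We find that $J-D$ is a pointwise finite linear combination of representatives of $(E_a\setminus E_0)/S^1$.

If $E_a\subset E_0$, then $J$ is regular, and so is $J_{Q'|Q}$. Hence $j_a$ is a Laurent polynomial in $\theta$. Its limits at $0$ and $\infty$ are $1$, so $j_a=1$.

\emph{Step 2.} Otherwise take $r\in E_a\setminus E_0$. It acts on $\mathfrak a$ as the reflection in $a$. The element $r^2\in E_a\cap E_0$ commutes with $r$, so it lies in $S^1$. The same holds for $(\theta r)^2$. Rescale $r$ and $\theta$ so that $r^2=(\theta r)^2=1$.

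Now $J=D+br$ for a formal series $b=\sum_{k\in\Z}b_k\theta^k$. Since $J$ commutes with $\theta$,
\[ (\theta-\theta^{-1})\,b\,r=D\theta-\theta D. \]
The right side preserves compact supports, so $(1-\theta^2)b$ is a Laurent polynomial. Pass to $\Pi_{Q',K}$ and absorb the polynomial part of $b$ into $D$. We may then assume
\[ b=\frac{\alpha+\alpha'\theta}{1-\theta^2}\quad(\alpha,\alpha'\in\C),\qquad\text{so that}\qquad b+{}^rb=\alpha. \]

\emph{Step 3.} By \eqref{equiv}, $(Jr)^2=j_a$. So the regular operator $D'=Jr-b$ satisfies $D'^2+\alpha D'=j_a-b\,{}^rb$. The right side is thus a Laurent polynomial in $\theta$, with limit $1$ at both ends. Hence
\[ j_a=1+\frac{(\alpha+\alpha'\theta)(\alpha+\alpha'\theta^{-1})}{(1-\theta^2)(1-\theta^{-2})}. \]
Letting $\theta\to\pm1$ along the unit circle gives $(\alpha\pm\alpha')^2\ge0$, so $\alpha$ and $\alpha'$ are real. Changing the signs of $r$ and $\theta$, we may assume $\alpha,\alpha'\ge0$.

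If both vanish, then $J$ is regular and $j_a=1$. If neither vanishes, take $X_a=\theta$, $S_a=\theta^{\Z}r$, $\kappa(r)=\alpha$ and $\kappa(\theta r)=\alpha'$. If exactly one vanishes, we may assume it is $\alpha'$, after replacing $r$ by $\theta r$ if needed. Then take $X_a=\theta^2$, $S_a=\theta^{2\Z}r$ and $\kappa\equiv\alpha$. This proves \eqref{pol} for $s=r$.

The expansion of $\beta s$ is $\sum_{k\ge0}\kappa(X_a^ks)X_a^ks$. Changing $s$ within $S_a$ alters it by a finite sum and leaves $\beta\,{}^s\beta$ unchanged, so \eqref{pol} holds for all $s$. Conversely, $J$ determines this expansion up to a finite sum. As the coefficients are positive and periodic, it determines $X_a$, $S_a$ and $\kappa$. Equivariance now follows from \eqref{equiv}.
\end{proof}

\spoint Let $R=\{a\in\Phi: j_a\ne1\}$. This set is stable under $E$, hence under the reflections in its own elements. So it is the root system of a finite reflection group. Let $\Delta$ be the set of simple roots of $R_+=R\cap\Phi(P)$. For $a\in\Delta$ choose $s_a\in S_a$ with $\kappa(s_a)$ maximal, and let $W\subset E$ be the group these generate. This choice plays the role of a special maximal compact subgroup.

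\begin{nlem}
The group $W$ maps isomorphically onto the reflection group of $R$. For each $\gamma\in R$ it contains exactly one element $s_\gamma$ of $S_\gamma$.
\end{nlem}

\begin{proof}
Let $a\ne b$ in $\Delta$, and let $h$ be the order of $s_as_b$ on $\mathfrak a$. The element $(s_as_b)^{h-1}s_a$ is conjugate to $s_a$ or $s_b$, so it lies in some $S_\gamma$. It induces the same reflection as $s_b$, so it lies in $S_b$. Therefore $(s_as_b)^h=X_b^k$ for some $k$. This element commutes with $s_as_b$, which does not fix the coroot of $b$. Hence $k=0$, and the Coxeter relations hold. For $\gamma=wa$ with $a\in\Delta$, we get $s_\gamma=ws_aw^{-1}$.
\end{proof}

For $\gamma\in R$, define numbers $0<v_\gamma\le v'_\gamma<1$ by
\[ v_\gamma^{-1/2}-v_\gamma^{1/2}=\kappa(s_\gamma),\qquad (v'_\gamma)^{-1/2}-(v'_\gamma)^{1/2}=\kappa(X_\gamma s_\gamma). \]
They are constant on $W$-orbits. Set
\[ \dd_\gamma=\frac{\bigl(1-\sqrt{v_\gamma v'_\gamma}\,X_\gamma^{-1}\bigr)\bigl(1+\sqrt{v_\gamma/v'_\gamma}\,X_\gamma^{-1}\bigr)}{1-X_\gamma^{-2}},\qquad \bb_\gamma=\dd_\gamma-1,\qquad \cc_\gamma=-X_\gamma^{-1}\dd_\gamma. \]
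Expanding the numerator gives $\bb_\gamma=-v_\gamma^{1/2}\beta$, where $\beta$ is formed with $s=s_\gamma$. With \eqref{pol}, this yields
\begin{equation}\label{ids} \bb_\gamma+\bb_{-\gamma}=v_\gamma-1,\qquad v_\gamma j_\gamma=v_\gamma+\bb_\gamma\bb_{-\gamma}=\dd_\gamma\dd_{-\gamma}=\cc_\gamma\cc_{-\gamma}. \end{equation}

\spoint\label{ops} For $x\in E$ put $R(x)=\{\gamma\in R_+: x^{-1}\gamma<0\}$ and $\ell(x)=|R(x)|$. Define $J_x=J_{P|xP}\circ x$ on $\Pi_K$, so that $J_xy={}^xy\,J_x$ for $y\in A_K$. For $w\in W$ and $a\in\Delta$ set
\[ v_w=\prod_{\gamma\in R(w)}v_\gamma,\qquad I_w=v_w^{1/2}J_w,\qquad I_a=I_{s_a},\qquad T_a=I_a+\bb_a. \]
By (J2) and \eqref{equiv}, $I_a^2=v_aj_a$, and $I_wI_{w'}=I_{ww'}$ when lengths add.

\begin{nprop}
The operator $T_a$ is regular and satisfies $(T_a+1)(T_a-v_a)=0$. If $\ell(x)=0$, then $J_x$ is regular.
\end{nprop}

\begin{proof}
If no wall of $R$ separates two parabolics, Lemma \ref{polar} and (J2) show that the two intertwining operators between them are regular and mutually inverse. This gives the last claim.

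A minimal gallery from $P$ to $s_aP$ crosses exactly one wall of $R$, that of $a$. Say it does so between $Q$ and $Q'=s_aQ$. Since $J_{Q'|s_aP}\,s_a=s_aJ_{Q|P}$,
\begin{equation}\label{fact} J_{s_a}=J_{P|Q}\,(J_{Q|Q'}s_a)\,J_{Q|P}. \end{equation}
Hence $T_a=v_a^{1/2}J_{P|Q}(J_{Q|Q'}s_a-\beta)J_{Q|P}$ is regular. The quadratic relation follows from \eqref{ids}.
\end{proof}

\spoint Let $\V$ be the space of $(U^-\cap M,\psi)$-coinvariants of $\Sigma$. It is graded by $\Lambda$ and hence free over $A$. For $m\in M$ and $\xi\in V$, let $e^m\xi\in\V$ be the class of the function supported on $M^1m$ with value $\xi$ at $m$.

Exhaust $U^-$ by an increasing sequence of compact open subgroups, and let $N_1,N_2,\dots$ be their intersections with $N^-$. The Jacquet integral
\[ \Wh(f)=\text{the class of }\int_{N_k}\res(nf)\,\psi(n)^{-1}\,dn\qquad(k\gg0) \]
identifies the $(U^-,\psi)$-coinvariants of $\Pi$ with $\V$. This is the argument of Rodier and Casselman-Shalika \cite[\S1]{CS}, which applies to covers unchanged. Namely, each double coset $PwU^-$ other than the open one has a representative $w$ such that $w^{-1}Nw$ contains a negative simple root subgroup, so it contributes nothing. On the open one the integral is the coinvariant map. In particular, any Whittaker functional on a quotient of $\Pi$ factors through $\Wh$.

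It follows that $J_x$ induces an operator $\Gamma_x$ on $\V_K$. For $w\in W$ and $\eta\in\V_K$ define
\begin{equation}\label{star} w\star\eta=v_w^{1/2}\Bigl(\prod_{\gamma\in R(w)}\cc_\gamma^{-1}\Bigr)\Gamma_w\eta. \end{equation}
The relations among the $I_w$ and \eqref{ids} show that $\star$ is an action of $W$.

It has the following integral description. Let $\phi\in\Sigma$ represent $\eta$. Let $\phi_k\in\Pi$ be supported on $PN_k$, with $\phi_k(mn)=\delta_P(m)^{1/2}\phi(m)\psi(n)$ for $m\in M$, $n\in N_k$. Then
\begin{equation}\label{gauss} \cc_a\,s_a\star\eta=\text{the class of }\res(I_a\phi_k)\qquad(k\gg0). \end{equation}
This holds because $f=\vol(N_1)^{-1}\phi_1$ has $\Wh(f)=\eta$ and $\int_{N_k}\psi(n)^{-1}nf\,dn=\phi_k$.

The \emph{Demazure-Lusztig operators} of $\sigma$ are
\[ \T_a(\eta)=\cc_a\,s_a\star\eta+\bb_a\eta\qquad(a\in\Delta). \]
We have $\Wh\circ\, T_a=\T_a\circ\Wh$. So $\T_a$ preserves $\V$, by Proposition \ref{ops}.

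\section{The Iwahori-Whittaker Functions and the Main Result}

\spoint Fix any compact open subgroup $N_0\subset N^-$. Call $m\in M$ \emph{dominant} if $\psi$ is trivial on $m^{-1}N_0m$. Choose $t$ in the centre of $M$ with $tN_0t^{-1}\subset N_0$ and $\bigcup_kt^{-k}N_0t^k=N^-$. On $\Pi^{N_0}$ consider the operator
\[ \Av f=\vol(N_0)^{-1}\int_{N_0}ntf\,dn. \]
Call $f\in\Pi^{N_0}$ \emph{canonical} if $p(\Av)f=0$ for some polynomial $p$ over $Z$ with $p(0)\ne0$.

An \emph{Iwahori vector} is a linear map $\ve:V\to\Pi^{N_0}$ with canonical values, whose composite with the projection to the Jacquet module $\Pi_{N^-}$ is $M^1$-equivariant. Let $\I$ be the space of Iwahori vectors.

\spoint For $x\in E$, the map $f\mapsto\res(J_{P^-|x^{-1}P}\,x^{-1}f)$ is $M^1$-equivariant and factors through $\Pi_{N^-}$. So for $\ve\in\I$ there is an element $c_x(\ve)\in A_K$ with
\[ \res\bigl(J_{P^-|x^{-1}P}\,x^{-1}\ve(\xi)\bigr)=c_x(\ve)[\xi]\qquad(\xi\in V). \]
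Put $C_x(\ve)={}^xc_x(\ve)$. These are the Gindikin-Karpelevich integrals of $\ve$ over the cells $PxN^-$. The definition extends to $\I_K$.

Let $\B\subset K$ be the $\C$-algebra generated by the $(1\pm X_\gamma)^{-1}$, $\gamma\in R$. Each $h\in\B$ has a limit $h(\infty)\in\C$ as $X_\gamma\to\infty$ for all $\gamma\in R_+$. Call $\ve\in\I$ \emph{bounded} if $C_y(\ve)\in\B$ for all $y\in W$ and $C_x(\ve)=0$ for all $x\notin WE_0$.

\spoint\label{main} We can now state the main result.

\begin{nthm}
For each $w\in W$ there is exactly one bounded Iwahori vector $\ve_w$ such that
\[ C_w(\ve_w)(\infty)=v_w^{1/2},\qquad C_y(\ve_w)(\infty)=0\quad(y\in W,\ y\ne w). \]
The \emph{Iwahori-Whittaker functions} $\W_w(g,\xi)=\Wh(g^{-1}\ve_w(\xi))\in\V$ have the following properties.
\begin{enumerate}
\item If $a\in\Delta$ and $\ell(s_aw)=\ell(w)+1$, then $\W_{s_aw}(g,\xi)=\T_a\W_w(g,\xi)$ for all $g\in G$.
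\item For $m\in M$, the value $\W_1(m,\xi)$ is $\delta_P(m)^{1/2}e^m\xi$ if $m$ is dominant, and $0$ otherwise.
\end{enumerate}
\end{nthm}

\begin{ncor}
The products $T_w$ and $\T_w$ along a reduced word for $w$ do not depend on the word. For $m\in M$,
\[ \W_w(m,\xi)=\begin{cases}\delta_P(m)^{1/2}\,\T_w(e^m\xi)&\text{if $m$ is dominant,}\\0&\text{otherwise.}\end{cases} \]
\end{ncor}

\spoint\label{cs} The sum $\ve^\circ=\sum_w\ve_w$ takes the place of the spherical vector. Its Whittaker function is $\W=\sum_w\W_w$.

\begin{ncor}
We have $I_a\ve^\circ=\dd_{-a}\ve^\circ$ for $a\in\Delta$. For dominant $m\in M$,
\[ \W(m,\xi)=\delta_P(m)^{1/2}\prod_{\gamma\in R_+}\dd_\gamma\ \sum_{w\in W}(-1)^{\ell(w)}\Bigl(\prod_{\gamma\in R(w)}X_\gamma^{-1}\Bigr)\,w\star e^m\xi. \]
\end{ncor}

\spoint\label{all} The same operators account for all of $\I$. Let $\Omega$ be a set of representatives modulo $E_0$ for the elements of $E$ of length zero.

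\begin{nprop}
Every Iwahori vector is uniquely of the form $\ve=\sum y_{w,r}T_wJ_r\ve_1$, with $w\in W$, $r\in\Omega$ and $y_{w,r}\in A$. For $m\in M$, the value $\Wh(m^{-1}\ve(\xi))$ is $\delta_P(m)^{1/2}\sum y_{w,r}\T_w\Gamma_r(e^m\xi)$ if $m$ is dominant, and $0$ otherwise.
\end{nprop}

\tpoint{The unramified case} In the setting of \cite{PP}, take $M$ to be the covering torus, $\sigma$ the unramified genuine character of $M^1$, and $N_0=U^-(\mathcal O)$. Then $\V=\C[\Lambda^\vee]$ and $A=\C[\Lambda_0^\vee]$ in the notation used there.

Compare \eqref{pol} with the rank one formula of \cite[\S6.3]{PP} and the Gindikin-Karpelevich formula. This gives $R=\Phi$, $X_a=e^{\mathsf n(a^\vee)a^\vee}$ and $v_a=v'_a=q^{-1}$, and $s_a$ may be taken in the maximal compact subgroup. So $\bb_a$ and $\cc_a$ are the rational functions of \cite{PP}, and \eqref{gauss} is the Chinta-Gunnells action by \cite[\S\S6.4--6.5]{PP}. We show below that $\ve_w=T_w\ve_1$. Hence $\vol(N_0)\ve_w$ is the standard Iwahori-fixed vector, and Theorem \ref{main} specializes to the main theorem of \cite{PP}.

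\section{Averaging and Gindikin-Karpelevich Integrals}

\spoint\label{av} Define $\ve_1(\xi)\in\Pi$ to be supported on $M^1NN_0$, with constant value $\vol(N_0)^{-1}\xi$ on $N_0$.

\begin{nlem}
\begin{enumerate}
\item A canonical vector with image $0$ in $\Pi_{N^-}$ is $0$.
\item The space $\I$ is stable under $A$, the $T_a$, and the $J_r$ with $\ell(r)=0$.
\item We have $\ve_1\in\I$ and $C_1(\ve_1)=1$. If $x\notin E_0$, then $C_x(\ve_1)=0$.
\end{enumerate}
\end{nlem}

\begin{proof}
(1) The vector $t^{-k}\Av^kf$ is the average of $f$ over $t^{-k}N_0t^k$. If $f$ has image $0$ in $\Pi_{N^-}$, this vanishes for large $k$. If also $p(\Av)f=0$, then $p(0)^kf=0$, so $f=0$.

(2) Replacing $p$ by the product of its conjugates under $E/E_0$, we may assume that its coefficients are $E$-invariant. The listed operators are regular $G$-maps and commute with such coefficients.

(3) The function $\Av\ve_1(\xi)$ is $N_0$-invariant and supported on $M^1Nt^{-1}N_0$. Its value at $t^{-1}$ is a positive multiple of $\xi$. So $\Av\ve_1=z\ve_1$, where $z$ is a positive multiple of $(t^{-1},1)\in Z$, and $\ve_1$ has canonical values. The image in $\Pi_{N^-}$ of a function supported on $PN^-$ is determined by $\res J_{P^-|P}$ of it. For $\ve_1(\xi)$ this is $[\xi]$. Hence $\ve_1\in\I$ and $C_1(\ve_1)=1$. If $x\notin E_0$, the cell $PxN^-$ does not meet $PN^-$.
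\end{proof}

\spoint\label{coef} The integrals $C_x$ have the following properties.

\begin{nlem}
Let $\ve\in\I$ and $x\in E$.
\begin{enumerate}
\item The map $C_x$ is $A$-linear, and the vanishing of $C_x(\ve)$ depends only on $xE_0$. If all $C_x(\ve)$ vanish, then $\ve=0$.
\item We have $C_x(\ve)\prod_{\gamma\in R_+\setminus R(x)}(1-X_\gamma^{-2})\in A$.
\item For $x'\in E$, we have $C_x(J_{x'}\ve)=\bigl(\prod_{\gamma\in R(x')\setminus R(x)}j_\gamma\bigr)\,{}^{x'}C_{x'^{-1}x}(\ve)$.
\item If $x$ has maximal length among the elements with $C_x(\ve)\ne0$, then $C_x(\ve)\in A$.
\end{enumerate}
\end{nlem}

\begin{proof}
(1) The first two claims follow from the definition, since $c_{xy}(\ve)=y^{-1}c_x(\ve)$ for $y\in E_0$. By the geometric lemma and cuspidality, $\Pi_{N^-}$ has a filtration whose graded pieces are indexed by the cosets $nM$ in $N_G(M)$. Integration over $PnN^-$ identifies the piece for $nM$ with a conjugate of $\Sigma$.

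If $\ve\ne0$, then by Lemma \ref{av}(1) it induces a nonzero $M^1$-map from $V$ to one of these pieces. So some element of the corresponding coset preserves the class of $\sigma$ and lifts to an $x\in E$. For this $x$ we have $c_x(\ve)\ne0$.

(2) Factor $J_{P^-|x^{-1}P}$ along a minimal gallery. The walls of $R$ that it crosses are those of the roots $b>0$ with $xb>0$. By Lemma \ref{polar}, the operator becomes regular after multiplication by the corresponding factors $1-X_b^{-2}$. Now conjugate by $x$.

(3) By \eqref{equiv},
\[ J_{P^-|x^{-1}P}\,x^{-1}J_{x'}=J_{P^-|x^{-1}P}\,J_{x^{-1}P|x^{-1}x'P}\,x^{-1}x'. \]
Apply (J2) and conjugate by $x$. As a special case, for $a\in\Delta$,
\begin{equation}\label{rec}
C_x(T_a\ve)=\bb_aC_x(\ve)+v_a^{1/2}\,{}^{s_a}C_{s_ax}(\ve)\cdot\begin{cases}j_a&\text{if }x^{-1}a>0,\\1&\text{if }x^{-1}a<0.\end{cases}
\end{equation}

(4) Use descending induction on $\ell(x)$, for all $\ve$ at once. If $R(x)=R_+$, apply (2). Otherwise choose $a\in\Delta$ with $x^{-1}a>0$, so that $\ell(s_ax)=\ell(x)+1$. By \eqref{rec}, $C_{s_ax}(T_a\ve)=v_a^{1/2}\,{}^{s_a}C_x(\ve)$, and $s_ax$ has maximal length for $T_a\ve$. By induction this element lies in $A$.
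\end{proof}

\spoint\label{lim} We also need two facts about limits.

\begin{nlem}
We have $\B\cap A=\C$. If $h\in\B$, $a\in\Delta$ and $h\prod_{\gamma\in R_+\setminus\{a\}}(1-X_\gamma^{-2})\in A$, then $({}^{s_a}h)(\infty)=h(\infty)$.
\end{nlem}

\begin{proof}
For a generic linear form $\nu$ on $\mathfrak a$, expand $h\in\B$ in monomials of decreasing $\nu$-degree. The result is a constant plus terms of negative degree. Using both $\nu$ and $-\nu$ gives the first claim.

The constant is $h(\infty)$ when $\nu$ is positive on the $X_\gamma$ with $\gamma\in R_+$. It is $({}^{s_a}h)(\infty)$ for the form $s_a\nu$. Both forms are positive on the $X_\gamma$ with $\gamma\in R_+\setminus\{a\}$. So under the hypothesis the two expansions coincide.
\end{proof}

\section{Proof of Theorem \ref{main}}

\spoint We begin with uniqueness. Write $L_y(\ve)=C_y(\ve)(\infty)$. Suppose that $\ve\ne0$ is bounded and all $L_y(\ve)$ vanish. By Lemma \ref{coef}(1) there is a $y\in W$ with $C_y(\ve)\ne0$; take one of maximal length. Lemmas \ref{coef}(4) and \ref{lim} show that $C_y(\ve)$ is a constant. This constant is $L_y(\ve)=0$, a contradiction.

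\spoint Next we prove existence and the recursion. By Lemma \ref{av}(3), $\ve_1$ has the required properties for $w=1$.

Let $\ve$ be bounded and $a\in\Delta$. The algebra $\B$ is $W$-stable and contains $\bb_a$ and $j_a$. So $T_a\ve$ is bounded, by \eqref{rec}. We have
\[ \bb_a(\infty)=0,\qquad \bb_{-a}(\infty)=v_a-1,\qquad j_a(\infty)=1. \]

Suppose $y^{-1}a>0$. Then $a\in R(s_ay)$, so by Lemma \ref{coef}(2) we may apply Lemma \ref{lim} to $C_{s_ay}(\ve)$. Taking the limit in \eqref{rec} gives
\[ L_y(T_a\ve)=v_a^{1/2}L_{s_ay}(\ve). \]
Suppose $y^{-1}a<0$. Then Lemma \ref{lim} applies to $C_y(\ve)$ and to $C_y(T_a\ve)$. Conjugating \eqref{rec} by $s_a$ and then taking the limit gives
\[ L_y(T_a\ve)=v_a^{1/2}L_{s_ay}(\ve)+(v_a-1)L_y(\ve). \]

Now assume that $\ve_w$ exists and $\ell(s_aw)>\ell(w)$, that is, $w^{-1}a>0$. Take $\ve=\ve_w$. In the first case $s_ay\ne w$, and in the second $y\ne w$. So $L_y(T_a\ve_w)$ equals $v_{s_aw}^{1/2}$ for $y=s_aw$ and vanishes for all other $y$. Hence $\ve_{s_aw}$ exists, and
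\begin{equation}\label{vec} \ve_{s_aw}=T_a\ve_w. \end{equation}
Translating by $g^{-1}$ and applying $\Wh$ proves part (1).

\spoint For part (2), let $m\in M$ and $n\in N^-$. The function $\res(nm^{-1}\ve_1(\xi))$ vanishes unless $n\in m^{-1}N_0m$. In that case its class is $\vol(N_0)^{-1}\delta_P(m)^{-1/2}e^m\xi$. The integral of $\psi^{-1}$ over $m^{-1}N_0m$ is $\delta_P(m)\vol(N_0)$ if $m$ is dominant, and $0$ otherwise. This completes the proof of the theorem. \qed

\tpoint{Proof of the corollaries} A product of the $T_a$ along a reduced word for $w$ has the form $\sum_{y\in W}p_yI_y$ with $p_y\in K$. By \eqref{vec} it sends $\ve_1$ to $\ve_w$. By Lemmas \ref{av}(3) and \ref{coef}(3), $C_x(I_y\ve_1)\ne0$ exactly when $x\in yE_0$. So the $I_y\ve_1$ are linearly independent over $K$, and the $p_y$ depend only on $w$. Together with the theorem, this proves Corollary \ref{main}.

Now write $\mathcal P=\sum_wT_w=\sum_wp_wI_w$. For $a\in\Delta$ we have
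\[ \mathcal P=(1+T_a)\sum_{\ell(s_aw)>\ell(w)}T_w. \]
So $T_a\mathcal P=v_a\mathcal P$ by the quadratic relation, and \eqref{ids} turns this into $I_a\mathcal P=\dd_{-a}\mathcal P$. Since $\ve^\circ=\mathcal P\ve_1$, the first claim of Corollary \ref{cs} follows.

When $\ell(s_aw)>\ell(w)$, comparing coefficients of $I_{s_aw}$ gives $p_w=\dd_a\,{}^{s_a}p_{s_aw}$. The coefficient of the longest element is $1$. Descending induction then gives $p_w=\prod_{\gamma\in R_+\setminus R(w)}\dd_\gamma$. By \eqref{star}, $I_w$ induces on $\V_K$ the operator $\prod_{\gamma\in R(w)}(-X_\gamma^{-1}\dd_\gamma)\,w\star$. The formula for $\W$ now follows from Corollary \ref{main}. \qed

\tpoint{Proof of Proposition \ref{all}} The products $wr$, with $w\in W$ and $r\in\Omega$, represent $E/E_0$. By Lemma \ref{coef}(3) and \eqref{rec}, $C_{wr}(T_wJ_r\ve_1)=v_w^{1/2}$. Moreover, every $x\notin wrE_0$ with $C_x(T_wJ_r\ve_1)\ne0$ has $\ell(x)<\ell(w)$. So the vectors $T_wJ_r\ve_1$ are linearly independent over $A$.

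Given $\ve\in\I$, Lemma \ref{coef}(4) lets us subtract an $A$-linear combination of these vectors so as to remove all nonzero $C_x(\ve)$ of maximal length. Repeating this and using Lemma \ref{coef}(1) shows that they span $\I$. The formula for the Whittaker function follows from Theorem \ref{main}(2). \qed

\tpoint{Connection to types} Suppose that $G$ is linear and $(J,\lambda)$ is a cover, in the sense of \cite{BK}, of a type $\lambda_M$ occurring in $\sigma$. Take $N_0=J\cap N^-$ and $t$ strongly positive. By \cite[Thm. 7.9]{BK}, the isotypic space $\Pi^\lambda$ maps bijectively onto $(\Pi_{N^-})^{\lambda_M}$. Under this map $\Av$ corresponds to the action of $t$, so $\Av$ is injective on the finitely generated $Z$-module $\Pi^\lambda$. The elements of $\Pi^\lambda$ are therefore canonical. Lemma \ref{av}(1) now shows that $\ve_w(\xi)\in\Pi^\lambda$ for $\xi\in V^{\lambda_M}$. Thus, when such a type is available, the theorem computes Whittaker functions of vectors of that type.

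\appendix
\section{Quasi-split Groups and Weyl Characters}

\spoint\label{mono} Here $F$ has characteristic zero, $G=\mathbf G(F)$ is quasi-split, and $\V\ne0$. We use two known results.

\begin{itemize}
\item An irreducible representation of a quasi-split group has at most one $\psi$-Whittaker functional up to scalars \cite{Sh}.
\item If a standard module induced from a generic cuspidal representation has a generic Langlands quotient, then it is irreducible \cite[\S5]{CSh}.
\end{itemize}

For a simple right $A$-module $S$, the representation $S\otimes_A\Sigma$ of $M$ is irreducible, with Whittaker coinvariants $S\otimes_A\V$. So $S$ has dimension one and $\V$ has rank one. Thus $A=Z$, and any nonzero homogeneous element of $\V$ is a basis.

Put $Y_\gamma=X_\gamma$ if $v_\gamma=v'_\gamma$, and $Y_\gamma=X_\gamma^2$ otherwise. The polar divisor of $\dd_\gamma$ on the torus $\operatorname{Spec}A$ is $\{Y_\gamma=1\}$.

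\begin{nlem}
For each nonzero homogeneous $\eta\in\V$ and each $a\in\Delta$, there is an integer $n_a(\eta)$ with $X_a^{-1}\,s_a\star\eta=Y_a^{-n_a(\eta)-1}\eta$.
\end{nlem}

\begin{proof}
Write $s_a\star\eta=u\eta$ with $u\in K$. Then $u\,{}^{s_a}u=1$. Since $\T_a$ preserves $\V$,
\begin{equation}\label{reg} u\cc_a+\bb_a=(1-uX_a^{-1})\dd_a-1\in A. \end{equation}
So $u$ can have poles only along the zeros of $\cc_a$. These zeros are simple, and they lie in $|X_a|<1$ because $v_a\le v'_a$.

Let $z$ be such a zero, and let $\tau$ be the corresponding irreducible quotient of $\Sigma$. A central element $m\in M$ acts on $\Sigma$ as $(m^{-1},1)\in E_0$. So, with $Q,Q'$ as in \eqref{fact}, the condition $|X_a(z)|<1$ says that the induction of $\tau$ from $Q'\cap M_a$ to $M_a$ is a standard module. Both rank one intertwining operators are defined and nonzero at $z$, and their product $j_a(z)$ is zero. Hence this standard module is reducible.

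Its Langlands quotient is therefore not generic, and by heredity \cite[\S1]{CS} neither is the induction of that quotient to $G$. By \eqref{fact}, this induced representation is isomorphic to the image of $I_a$ in the specialization of $\Pi$ at $z$. So $\Wh$ vanishes on that image, which means $(u\cc_a)(z)=0$.

Thus $u\in A$. Since $u\,{}^{s_a}u=1$, it is a unit, that is, a scalar multiple of a character of the torus. By \eqref{reg}, $uX_a^{-1}=1$ on the divisor $\{Y_a=1\}$. Hence $uX_a^{-1}$ is a power of $Y_a$.
\end{proof}

\spoint\label{weyl} Applying the lemma to $\eta$ and $Y_\gamma\eta$ shows that ${}^{s_a}Y_\gamma\in Y_\gamma Y_a^{\Z}$. So the degrees of the $Y_\gamma$ form a reduced crystallographic root system in $\mathfrak a$. The group generated by the $Y_\gamma$ is a $W$-equivariant copy of its root lattice, whose elements we write as $Y^\mu$.

Let $\check G$ be the simply connected complex group with this root system, and let $\rho$ be half the sum of its positive roots. For a weight $\lambda$ put
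\[ \chi_\lambda=\frac{\sum_w(-1)^{\ell(w)}Y^{w(\lambda+\rho)-\rho}}{\prod_{\gamma\in R_+}(1-Y_\gamma^{-1})}. \]
This is an irreducible character of $\check G$ when $\lambda$ is dominant. In all cases $Y^{-\lambda}\chi_\lambda\in A$.

\begin{nthm}
Let $m\in M$ be dominant, and suppose $e^m\xi\ne0$. Let $\lambda$ be the weight of $\check G$ with coordinates $n_a(e^m\xi)$ in the fundamental weights. Then
\[ \W(m,\xi)=\delta_P(m)^{1/2}\cdot D\cdot(Y^{-\lambda}\chi_\lambda)\cdot e^m\xi, \]
where $D=\prod_{\gamma\in R_+}(1-Y_\gamma^{-1})\dd_\gamma\in A$ does not depend on $m$ or $\xi$. For all other $m\in M$ and $\xi\in V$, we have $\W(m,\xi)=0$.
\end{nthm}

\begin{proof}
The element $\eta=e^m\xi$ is homogeneous. Identify $Y^\mu\eta$ with $Y^{\mu+\lambda+\rho}$ for $\mu$ in the root lattice. By Lemma \ref{mono}, the operator $X_a^{-1}s_a\star$ then becomes the ordinary reflection $s_a$. Multiplying along a reduced word gives
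\[ \Bigl(\prod_{\gamma\in R(w)}X_\gamma^{-1}\Bigr)\,w\star\eta=Y^{w(\lambda+\rho)-\lambda-\rho}\,\eta. \]
Substitute this into Corollary \ref{cs}. The vanishing statement follows from Corollary \ref{main}.
\end{proof}

For the unramified principal series of a split group, $D=\prod_{a>0}(1-q^{-1}e^{-a^\vee})$, and this is the formula of \cite{CS}.

\begin{thebibliography}{BBBG}
\bibitem[BBBG]{BBBG} B. Brubaker, V. Buciumas, D. Bump, H. P. A. Gustafsson, \emph{Metaplectic Iwahori Whittaker functions and supersymmetric lattice models}, arXiv:2012.15778.
\bibitem[BBL]{BBL} B. Brubaker, D. Bump, A. Licata, \emph{Whittaker functions and Demazure operators}, J. Number Theory 146 (2015).
\bibitem[BK]{BK} C. J. Bushnell, P. C. Kutzko, \emph{Smooth representations of reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc. 77 (1998).
\bibitem[Ca]{Ca} W. Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, 1995.
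\bibitem[CSh]{CSh} W. Casselman, F. Shahidi, \emph{On irreducibility of standard modules for generic representations}, Ann. Sci. \'Ec. Norm. Sup\'er. 31 (1998).
\bibitem[CS]{CS} W. Casselman, J. Shalika, \emph{The unramified principal series of $p$-adic groups II}, Compositio Math. 41 (1980).
\bibitem[ChS]{ChS} K. Y. Chan, G. Savin, \emph{Bernstein-Zelevinsky derivatives: a Hecke algebra approach}, arXiv:1702.01259.
\bibitem[CGP]{CGP} G. Chinta, P. E. Gunnells, A. Pusk\'as, \emph{Metaplectic Demazure operators and Whittaker functions}, arXiv:1408.5394.
\bibitem[CO]{CO} G. Chinta, O. Offen, \emph{A metaplectic Casselman-Shalika formula for $\mathrm{GL}_r$}, Amer. J. Math. 135 (2013).
\bibitem[FS]{FS} J. Flikkema, M. Solleveld, \emph{Intertwining operators for representations of covering groups of reductive $p$-adic groups}, arXiv:2502.18128.
\bibitem[FFG]{FFG} S. Friedberg, C. Frechette, H. P. A. Gustafsson, \emph{Iwahori Whittaker functions for unramified quasi-split groups}, arXiv:2610.37614.
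\bibitem[GGK]{GGK} F. Gao, N. Gurevich, E. Karasiewicz, \emph{Genuine pro-$p$ Iwahori-Hecke algebras, Gelfand-Graev representations, and some applications}, arXiv:2204.13053.
\bibitem[He1]{He1} V. Heiermann, \emph{Op\'erateurs d'entrelacement et alg\`ebres de Hecke avec param\`etres d'un groupe r\'eductif $p$-adique: le cas des groupes classiques}, Selecta Math. 17 (2011).
\bibitem[He2]{He2} V. Heiermann, \emph{On some results of Harish-Chandra for representations of $p$-adic groups, extended to their central extensions}, arXiv:2506.21334.
\bibitem[HW]{HW} V. Heiermann, C. Wu, \emph{Intertwining algebras and affine Hecke algebras for finite central extensions of classical $p$-adic groups with application to metaplectic groups}, arXiv:2508.04303.
\bibitem[Li]{Li} W.-W. Li, \emph{La formule des traces pour les rev\^etements de groupes r\'eductifs connexes II. Analyse harmonique locale}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).
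\bibitem[Mc]{Mc} P. J. McNamara, \emph{The metaplectic Casselman-Shalika formula}, Trans. Amer. Math. Soc. 368 (2016).
\bibitem[OS]{OS} E. Opdam, M. Solleveld, \emph{Hermitian duals and generic representations of $p$-adic groups and affine Hecke algebras}, preprint, 2023.
\bibitem[PP]{PP} M. Patnaik, A. Pusk\'as, \emph{On Iwahori-Whittaker functions for metaplectic groups}, Adv. Math. 313 (2017).
\bibitem[PP2]{PP2} M. Patnaik, A. Pusk\'as, \emph{Metaplectic covers of Kac-Moody groups and Whittaker functions}, Duke Math. J. 168 (2019).
\bibitem[Sh]{Sh} J. Shalika, \emph{The multiplicity one theorem for $\mathrm{GL}_n$}, Ann. of Math. 100 (1974).
\bibitem[Si]{Si} A. Silberger, \emph{Special representations of reductive $p$-adic groups are not integrable}, Ann. of Math. 111 (1980).
\bibitem[So]{So} M. Solleveld, \emph{Endomorphism algebras and Hecke algebras for reductive $p$-adic groups}, J. Algebra 606 (2022).
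\bibitem[SZZ]{SZZ} C. Su, G. Zhao, C. Zhong, \emph{On the K-theory stable bases of the Springer resolution}, arXiv:1708.08013.
\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).
\end{thebibliography}
\end{document}
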